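\documentclass[12pt]{article}

\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{The Sharp Form of L\"uck's Spectral Estimate for Transcendental Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the optimal uniform bound for the density of small singular values of group ring matrices with typical transcendental coefficients. For almost every choice of $N$ coefficients, L\"uck's bound $|\log\epsilon|^{-1}$ must be replaced by $|\log\epsilon|^{-1/(N+1)}$, and no algebraically independent choice does better. We also prove that, at almost every energy, the spectral measures of graphs of bounded degree have uniform modulus of continuity $|\log\epsilon|^{-1/2+o(1)}$.
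\end{abstract}

\noindent
{\bf Classification AMS 2020:} 20C07, 05C50, 11J82, 47A10.

\section{Introduction}

Logarithmic bounds for spectral densities go back to Craig--Simon \cite{cs}, who obtained one for ergodic Jacobi matrices. L\"uck \cite{l1} found an arithmetic source of such bounds. The product of the nonzero singular values of an integer matrix is at least $1$, so few of them can be small. This is the main step in his approximation theorem for $L^2$-Betti numbers. Farber \cite{fa} and Dodziuk--Linnell--Mathai--Schick--Yates \cite{dl} extended the method to algebraic coefficients. Grabowski \cite{gr} showed that the logarithm cannot be replaced by a higher power of it. We refer to \cite{l2} for background.

Let us fix the notation. Let $\Gamma$ be a group and $A$ a square matrix over $\C[\Gamma]$. An action of $\Gamma$ on a finite set $X$ turns $A$ into a complex matrix $A_X$. For a complex matrix $M$, let $\nu(M,\epsilon)$ be the number of its singular values in $(0,\epsilon]$. Put
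\[
\Phi_A(\epsilon)=\sup_X\frac{\nu(A_X,\epsilon)}{|X|},
\]
where $X$ runs over all nonempty finite $\Gamma$-sets. L\"uck's estimate says that
\begin{equation}\label{luck}
\Phi_A(\epsilon)\le\frac{C}{|\log\epsilon|},\qquad 0<\epsilon<1,
\end{equation}
when the coefficients of $A$ are algebraic.

One notion from transcendence theory enters the statements. For a polynomial $P$, let $\|P\|$ be the sum of the moduli of its coefficients, and put $s(P)=\deg P+\log\|P\|$. A point $t\in\C^N$ has \emph{type} $\tau$ if there is a constant $C$ such that
\[
\log|P(t)|\ge-C\,s(P)^{\tau}\qquad\text{for all nonzero }P\in\Z[x_1,\dots,x_N].
\]
The box principle forces $\tau\ge N+1$. Almost every point of $\C^N$ has type $N+1$, by Amoroso \cite{am}. So does almost every point of $\R^N$, by Nesterenko \cite{ne} for $N=1$ and by Mikhailov \cite{mi} in general.

The proof of \eqref{luck} breaks down as soon as one coefficient is transcendental. Thom \cite{th} handled a transcendental spectral parameter by Diophantine approximation, see also \cite{dl}. Jaikin-Zapirain \cite{jz} proved the approximation theorem for sofic groups with arbitrary complex coefficients, by a ring-theoretic argument that gives no rate. For coefficients extremely close to roots of unity, very small singular values occur already when $\Gamma=\Z$ \cite[Example 13.69]{l2}, but such coefficients form a null set. To our knowledge, the correct order of $\Phi_A$ for typical coefficients was unknown, even with a single transcendental one. Our main theorem determines it.

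\begin{theorem}\label{main}
Let $N\ge1$ and let $t=(t_1,\dots,t_N)\in\C^N$ have algebraically independent coordinates. Put $t_0=1$ and consider the element
\[
A_t=\sum_{l=0}^N t_l\,(\sigma_{l1}+\dots+\sigma_{l6})
\]
of the group ring of the free group on the letters $\sigma_{lj}$.

\noindent (i)\quad There is $c>0$ such that $\Phi_{A_t}(\epsilon)\ge c\,|\log\epsilon|^{-1/(N+1)}$ for all small $\epsilon>0$.

\noindent (ii)\quad Suppose that $t$ has type $N+1$, as almost every $t$ does. Then for every group ring matrix $A$ whose coefficients are algebraic over $\Q(t)$, there is $C>0$ such that
\[
\Phi_A(\epsilon)\le C\,|\log\epsilon|^{-1/(N+1)},\qquad 0<\epsilon<1.
\]

\noindent (iii)\quad Conversely, if $A_t$ satisfies the bound in (ii), then $t$ has type $N+1$.
\end{theorem}

In particular, \eqref{luck} holds for all matrices with coefficients in a given subfield of $\C$ if and only if that field is algebraic.

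The same question arises for the spectrum of a finite simple graph $G$. Let $\mu_G$ be the normalized counting measure of its adjacency eigenvalues. Put
\[
\Psi_\Delta(E,\epsilon)=\sup_G\ \mu_G\bigl([E-\epsilon,E+\epsilon]\setminus\{E\}\bigr),
\]
where $G$ runs over the graphs of maximum degree at most $\Delta$. Bounds on this quantity govern the pointwise convergence of spectral distribution functions under local convergence of graphs \cite{atv,th}. At an algebraic energy $E$ it is $O(1/|\log\epsilon|)$, see \cite{fa,ve}. At a typical energy the exponent is halved.

\begin{theorem}\label{graphs}
For almost every $E\in\R$ and every $\Delta\ge2|E|+40$, there is $C>0$ such that
\[
|\log\epsilon|^{-1/2-o(1)}\le\Psi_\Delta(E,\epsilon)\le C\,|\log\epsilon|^{-1/2}\qquad\text{as }\epsilon\to0.
\]
Moreover, $\Psi_\Delta(E,\epsilon)=|\log\epsilon|^{-1/2+o(1)}$ for these $\Delta$ whenever $E$ has type $\tau$ for all $\tau>2$. This applies to $E=\pi$.
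\end{theorem}

The main point is the lower bounds. A polynomial $Q$ with $s(Q)\le d$ carries about $d^{N+1}$ bits, so in general it is not a factor of the determinant of a sparse matrix of order $O(d)$. We show that, for $k$ very large, $Q$ can nevertheless be made to occur $k$ times in a sparse matrix of order $O(dk)$. Potechin \cite{po} found a saving of this kind for many copies of a Boolean function. Determinantal representations of powers of a polynomial, without control of sparsity or coefficients, go back to work on Ulrich modules \cite{bh}.

Section 2 contains the upper estimate. It combines approximation by algebraic points with a theorem of Bombieri, Skoda and Waldschmidt. In Section 3 we construct the extremal matrices, deduce Theorem \ref{main} and treat an example. We then make the construction self-adjoint and prove Theorem \ref{graphs}.

\section{Estimate for small singular values}

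Throughout this section $t\in\C^N$ is fixed and $|\cdot|$ is the maximum norm on $\C^N$. The letters $c,C$ denote positive constants that may depend on $t$ and may change from line to line. We start with the box principle.

\begin{lemma}\label{box}
For every large integer $d$ there is a nonzero $Q\in\Z[x_1,\dots,x_N]$, of degree less than $d$ in each variable and with coefficients of modulus less than $2^d$, such that $|Q(t)|\le\exp(-cd^{N+1})$.
\end{lemma}

\begin{proof}
There are $2^{d^{N+1}}$ polynomials with these degrees and with coefficients in $\{0,\dots,2^d-1\}$. Their values at $t$ lie in a disc of radius $e^{Cd}$. Two of the values are therefore within $e^{Cd}2^{-d^{N+1}/2}$ of each other. Take the difference of the two polynomials.
\end{proof}

For the rest of the section, assume that $t$ has type $\tau$ and put
\[
\gamma=1-N/\tau.
\]
Under this hypothesis, polynomials in $t$ approximate every complex number well.

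\begin{lemma}\label{dense}
There is $C_0\ge1$ with the following property. Let $L\ge1$ and $D=\lceil C_0L^\gamma\rceil$. For every $w\in\C$ there are $a\in\Z[i]$ and $F\in\Z[i][x_1,\dots,x_N]$ such that
\[
|a-w|\le1,\qquad\deg F\le D,\qquad\|F\|\le e^D,\qquad|a+F(t)-w|\le e^{-L}.
\]
\end{lemma}

\begin{proof}
We first construct, for every $L\ge0$, an integer polynomial $P_L$ with
\begin{equation}\label{scales}
s(P_L)\le C_1L^\gamma,\qquad e^{-L}\le|P_L(t)|\le e^{L_0-L},
\end{equation}
where $L_0$ and $C_1$ are large constants. For $L\le L_0$ take $P_L=1$. For $L>L_0$, apply Lemma \ref{box} with $d=\lfloor c_1L^{1/\tau}\rfloor$ and put $\lambda=-\log|Q(t)|$. We have $s(Q)\le Cd$. If $c_1$ is small enough, the type hypothesis gives $\lambda\le L$. If $L_0$ is large enough, we also have $\lambda\ge cL^{(N+1)/\tau}\ge1$.

Define $P_L=QP_{L-\lambda}$ by induction. The bounds for $|P_L(t)|$ are inherited from those for $|P_{L-\lambda}(t)|$. The function $s$ is subadditive on products, and
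\[
L^\gamma-(L-\lambda)^\gamma\ge\gamma\lambda L^{\gamma-1}\ge cL^{1/\tau}\ge s(Q)/C_1
\]
when $C_1$ is large. This proves \eqref{scales}.

Let $a$ be a Gaussian integer nearest to $w$, and put $w_0=w-a$. For $j\ge1$, let $a_j$ be a Gaussian integer nearest to $w_{j-1}/P_j(t)$, and put $w_j=w_{j-1}-a_jP_j(t)$. Then $|w_j|\le e^{L_0-j}$ and $|a_j|\le C$. The polynomial $F=\sum_{j\le\lceil L+L_0\rceil}a_jP_j$ has the required properties if $C_0$ is large.
\end{proof}

We next produce many algebraic points near $t$. Approximations of this quality are studied for general points in \cite{ph}. Under our hypothesis they can be written down directly.

\begin{lemma}\label{points}
Let $L$ and $D$ be as in Lemma \ref{dense}, and let $|t'-t|\le e^{-L}$. There is a point $\alpha\in\C^N$ whose coordinates are algebraic integers, such that
\[
|\alpha-t'|\le e^{-L-D},\qquad[\Q(\alpha):\Q]\le CD^N,
\]
and every Galois conjugate of $\alpha$ has norm at most $C$.
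\end{lemma}

\begin{proof}
Choose $\Lambda=e^{CD}\ge1$ such that $x_j^{2D}-F(x)$ is $\Lambda$-Lipschitz on $\{|x-t|\le1\}$ whenever $\deg F\le D$ and $\|F\|\le e^D$. Put $\lambda=\lceil3\Lambda e^D\rceil$. Apply Lemma \ref{dense} to $w=t_j^{2D}+\lambda t_j'$ to obtain $a_j$ and $F_j$. Consider the system
\begin{equation}\label{system}
x_j^{2D}+\lambda x_j=a_j+F_j(x),\qquad1\le j\le N.
\end{equation}
It can be written as $x=t'-\psi(x)/\lambda$, where
\[
\psi_j(x)=x_j^{2D}+\lambda t_j'-a_j-F_j(x).
\]
The map $\psi$ is $\Lambda$-Lipschitz on $\{|x-t|\le1\}$, and $|\psi(t)|\le e^{-L}$. Hence $|\psi|\le3\Lambda e^{-L}$ on the ball $\{|x-t'|\le e^{-L-D}\}$. So $x\mapsto t'-\psi(x)/\lambda$ is a contraction of this ball. Let $\alpha$ be its fixed point.

The system \eqref{system} expresses each $\alpha_j^{2D}$ by a polynomial of total degree at most $D$. Thus $\Z[i][\alpha]$ is spanned over $\Z[i]$ by the $(2D)^N$ monomials with all exponents less than $2D$. This gives the integrality and the bound on the degree.

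A conjugate $\alpha'$ of $\alpha$ solves either \eqref{system} or the system with complex conjugate coefficients. In each equation the moduli of the coefficients sum to at most $e^{CD}$. If $|\alpha'|\ge1$, we get $|\alpha'|^{2D}\le e^{CD}|\alpha'|^D$. Hence $|\alpha'|\le C$.
\end{proof}

We will have to choose $\alpha$ outside the set where a given polynomial has high multiplicity. The following theorem shows that this set is small \cite{bo,sk,w1}. It comes from $L^2$ estimates with the plurisubharmonic weight $\log|P|$.

\begin{theorem}[Bombieri, Skoda, Waldschmidt]\label{bsw}
Let $P$ be a nonzero polynomial on $\C^N$ and $\kappa\ge1$ an integer. There is a nonzero polynomial of degree at most $N\deg P/\kappa$ that vanishes at every point where $P$ has multiplicity at least $\kappa$.
\end{theorem}

This is often stated for a finite set of such points. The general form follows, because a decreasing sequence of finite-dimensional spaces is eventually constant.

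\begin{definition}
Let $b\ge1$. A square matrix over $\Z[x_1,\dots,x_N]$ is \emph{$b$-sparse} if its entries have degree at most $b$, and their norms $\|\cdot\|$ sum to at most $b$ along each row and each column.
\end{definition}

We can now prove the estimate announced in the title of this section.

\begin{proposition}\label{upper}
Let $t$ have type $\tau$ and let $b\ge1$. There is $C>0$ such that every $b$-sparse matrix $M$ of order $n$ satisfies
\[
\nu\bigl(M(t),e^{-L}\bigr)\le C\,n\,L^{N\gamma-1}\qquad\text{for all }L\ge1.
\]
\end{proposition}

\begin{proof}
Here the constants may also depend on $b$. Put $\epsilon=e^{-L}$ and $k=\nu(M(t),\epsilon)$, and assume $k\ge1$. Let $r$ be the rank of $M(t)$. Let $P$ be an $r\times r$ minor of $M$ with $P(t)\ne0$. Then $\deg P\le bn$ and $\|P\|\le b^n$.

For $|x-t|\le3\epsilon$, the operator norms of $M(x)$ and $M(x)-M(t)$ are at most $C$ and $C\epsilon$. So at least $k$ of the $r$ largest singular values of $M(x)$ are at most $C\epsilon$. The product of these $r$ values bounds every $r\times r$ minor. Hence
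\begin{equation}\label{flat}
|P(x)|\le C^n\epsilon^k\qquad\text{for }|x-t|\le3\epsilon.
\end{equation}

Put $R=2Nbn/k$ and let $D$ be as in Lemma \ref{dense}. If $3NR>e^D$, then $k\le Cne^{-D}\le Cn/L$ and we are done. Assume that $3NR\le e^D$.

By Theorem \ref{bsw}, there is a nonzero polynomial $F$ of degree at most $R$ that vanishes wherever $P$ has multiplicity greater than $k/2$. Let $t'$ be a point where $|F|$ attains its maximum on $\{|x-t|\le\epsilon\}$. On the polydisc $\{|x-t|\le(1+1/R)\epsilon\}$, Bernstein's inequalities give
\[
|F|\le e\,|F(t')|,\qquad|\partial_jF|\le eR\,\epsilon^{-1}|F(t')|.
\]
Thus $F$ has no zero within distance $\epsilon/(3NR)$ of $t'$. The point $\alpha$ given by Lemma \ref{points} therefore satisfies $F(\alpha)\ne0$.

It follows that $\xi=\partial^\beta P(\alpha)/\beta!$ is nonzero for some multi-index $\beta$ of length at most $k/2$. The polynomial $\partial^\beta P/\beta!$ has integer coefficients, degree at most $bn$ and norm at most $2^{bn}b^n$. So $\xi$ is an algebraic integer whose conjugates have modulus at most $C^n$. Since $|\alpha-t|\le2\epsilon$, Cauchy's inequality and \eqref{flat} give $|\xi|\le C^n\epsilon^{k/2}$. Taking the norm from $\Q(\alpha)$ to $\Q$, we obtain
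\[
1\le\exp(CnD^N)\,\epsilon^{k/2}.
\]
Hence $k\le CnD^N/L\le CnL^{N\gamma-1}$.
\end{proof}

\begin{remark}\label{exponents}
The exponent $N\gamma-1$ equals $-1/(N+1)$ when $\tau=N+1$. It equals $-1/\tau$ when $N=1$.
\end{remark}

\section{Sparse matrices with many small singular values}

This section is devoted to the lower bounds. Both rest on one identity, which writes a polynomial, up to an error of small rank, as an iterated commutator. All the coefficients of the polynomial are stored in one diagonal matrix with small entries.

Let $\ell\ge1$ and $m\ge2$ be integers. Put $\rho=2\ell m$ and $k=\rho^{\ell m}$. Define integer matrices $g$ and $h$ of order $\rho$ by
\[
g=\operatorname{diag}(1,\dots,\rho),\qquad h_{vv'}=\frac{\rho!}{v-v'}\quad(v\ne v'),\qquad h_{vv}=0.
\]
If $J$ is the matrix with all entries $1$, then
\begin{equation}\label{cm}
[h,g]=\rho!\,(I-J).
\end{equation}
This is the relation satisfied by the Calogero--Moser matrices \cite{kks}.

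Identify $\C^k$ with the tensor product of $\ell m$ copies of $\C^\rho$, indexed by the pairs $(j,a)$ with $1\le j\le\ell$ and $0\le a<m$. Write $g^{(j,a)}$, $h^{(j,a)}$ and $J^{(j,a)}$ for the matrices acting on the factor $(j,a)$. Given a polynomial
\[
q(y)=\sum_{a\in\{0,\dots,m-1\}^\ell}c_a\,y_1^{a_1}\cdots y_\ell^{a_\ell},
\]
define
\begin{equation}\label{defB}
\begin{gathered}
\Theta=\sum_ac_a\,g^{(1,a_1)}\cdots g^{(\ell,a_\ell)},\qquad H_j=\sum_{a=0}^{m-1}y_j^a\,h^{(j,a)},\\
B=[H_1,[H_2,\dots[H_\ell,\Theta]\dots]].
\end{gathered}
\end{equation}
The matrix $\Theta$ is diagonal, and its entries have modulus at most $(m\rho)^\ell\max|c_a|$. Each $h^{(j,a)}$ is a sum of $\rho$ products of a permutation matrix with an integer diagonal matrix whose entries have modulus at most $\rho!$.

\begin{lemma}\label{comm}
There is a subspace $W\subset\C^k$ of dimension at least $k/2$ such that, for every $y\in\C^\ell$, the matrix $B$ is normal and acts on $W$ as the scalar $(\rho!)^\ell q(y)$.
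\end{lemma}

\begin{proof}
Matrices acting on different factors commute. Applying \eqref{cm} once for each $j$, we get
\[
B=(\rho!)^\ell\sum_ac_a\,y_1^{a_1}\cdots y_\ell^{a_\ell}\prod_{j=1}^\ell\bigl(I-J^{(j,a_j)}\bigr).
\]
This is a polynomial in commuting self-adjoint matrices, so it is normal. Take $W=(\ker J)^{\otimes\ell m}$. Its dimension is $k(1-1/\rho)^{\ell m}\ge k/2$.
\end{proof}

\begin{proposition}\label{lower}
There is $C>0$, depending only on $N$, with the following property. Let $d\ge1$, and let $Q\in\Z[x_1,\dots,x_N]$ have degree less than $d$ in each variable and coefficients of modulus less than $2^d$. If $t\in\C^N$ and $Q(t)\ne0$, then
\[
\Phi_{A_t}\bigl(e^{Cd}|Q(t)|\bigr)\ge\frac1{Cd}.
\]
\end{proposition}

\begin{proof}
After increasing $d$ by a bounded factor, we may assume that $d=m^4$ with $m\ge2$. Put $x_0=2$ and $\ell=4(N+1)$. Let $y_1,\dots,y_\ell$ be the powers $x_l^{m^j}$ with $0\le l\le N$ and $0\le j\le3$. Write the coefficients of $Q$ in base $2$, and then all exponents in base $m$. This gives $Q(x)=q(y)$ with every $c_a\in\{0,\pm1\}$. Let $B$ be the matrix \eqref{defB}.

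We first compute $B$ by a small circuit. A \emph{circuit} is a finite acyclic directed multigraph whose in-degrees and out-degrees are at most $2$, and whose edges are labelled by $1,-1,x_1,\dots,x_N$. It has $k$ inputs, with no incoming edge, and $k$ other vertices called outputs, with no outgoing edge. Once values are given at the inputs, every other vertex receives the sum of the values of its predecessors, multiplied by the labels. In this way the circuit computes a matrix of order $k$. Its \emph{cost} is the number of vertices divided by $k$.

The cost of a product is at most the sum of the costs. For a sum or a difference, one adds $2$ for new inputs and outputs. Permutation matrices, and diagonal matrices with entries $0,\pm1$, have cost $2$. Multiplication by $x_l^j$ costs $O(j)$, using double edges when $l=0$. By Horner's rule, an integer diagonal matrix with entries of modulus less than $2^j$ costs $O(j)$.

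Consequently $\Theta$ costs $O(\log m)$, and each $h^{(j,a)}$ costs $O(m^2\log m)$. Multiplication by $y_j$ costs $O(m^3)$, so Horner's rule computes $H_j$ at cost $O(m^4)$. Finally, $B$ is a signed sum of $2^\ell$ products of $\Theta,H_1,\dots,H_\ell$. It is therefore computed by a circuit with $n\le Cdk$ vertices.

We pass from the circuit to a matrix in the standard way, as in \cite{va}. Set $x=t$. For a function $f$ on the vertices, consider the following $n$ linear forms. At each vertex that is not an input, take the value of $f$ minus the weighted sum of its values at the predecessors. At each output, take also the value of $f$. These forms are the rows of a matrix
\[
M=\sum_{l=0}^Nt_lM_l,\qquad t_0=1.
\]
Each $M_l$ is an integer matrix whose absolute row and column sums are at most $3$.

For $v\in\C^k$, let $f_v$ be the function produced by the circuit from the input $v$. Then $Mf_v=(0,Bv)$ and $\|f_v\|\ge\|v\|$ in the Euclidean norm. Also $\ker M=\{f_v:v\in\ker B\}$. Put $\eta=(\rho!)^\ell|Q(t)|>0$. By Lemma \ref{comm}, the spaces $\ker B$ and $W$ are orthogonal, and
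\[
\|Mf_v\|\le\eta\|f_v\|\qquad\text{for }v\in\ker B\oplus W.
\]
The min-max principle gives $\nu(M,\eta)\ge\dim W\ge k/2$.

By K\"onig's edge-colouring theorem, $M_l$ is a sum of three signed partial permutation matrices. If $S$ is one of them, choose a partial permutation matrix $S'$ that matches its zero rows with its zero columns. Then $2S=(S+S')+(S-S')$. Hence $2M_l$ is a sum of six signed permutation matrices.

Let $\sigma_{l1},\dots,\sigma_{l6}$ act through these six matrices on the set $X$ formed by the $n$ basis vectors and their negatives. The odd and the even functions on $X$ are orthogonal invariant subspaces, and $(A_t)_X$ acts on the odd ones as $2M$. Therefore
\[
\Phi_{A_t}(2\eta)\ge\frac{k}{4n}\ge\frac1{Cd}.
\]
Since $2(\rho!)^\ell\le e^{Cd}$, the proposition follows.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
(i) Let $Q$ be given by Lemma \ref{box}. Then $Q(t)\ne0$ by algebraic independence. Proposition \ref{lower} gives
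\[
\Phi_{A_t}\bigl(\exp(-cd^{N+1})\bigr)\ge\frac1{Cd}
\]
for all large $d$. Choose the least $d$ with $\exp(-cd^{N+1})\le\epsilon$.

(ii) The coefficients of $A$ lie in a finite extension of $\Q(t)$. Fix a basis of this extension and replace each coefficient by the matrix of multiplication by it. Then clear denominators. We obtain a matrix $A'$ with coefficients in $\Z[t]$. Up to a nonzero scalar, $A'$ is conjugate by a fixed complex matrix to the direct sum of the Galois conjugates of $A$ over $\Q(t)$. One of the summands is $A$. The conjugation changes singular values by bounded factors, so
\[
\nu(A_X,\epsilon)\le\nu(A'_X,C\epsilon)
\]
with $C$ independent of $X$. The matrix $A'_X$ is the value at $t$ of a $b$-sparse matrix of order $O(|X|)$, with $b$ independent of $X$. Proposition \ref{upper} and Remark \ref{exponents} give the bound for small $\epsilon$. The remaining $\epsilon$ are covered by enlarging $C$, since $\Phi_A$ is bounded.

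(iii) Let $Q$ be a nonconstant integer polynomial and $d=\lceil2s(Q)\rceil$. If $e^{Cd}|Q(t)|<1$, then Proposition \ref{lower} and the assumed bound give
\[
\bigl|\log\bigl(e^{Cd}|Q(t)|\bigr)\bigr|\le C'd^{N+1}.
\]
So in all cases $\log|Q(t)|\ge-C''s(Q)^{N+1}$. \qed

\begin{example}\label{pi}
The number $\pi$ has type $\tau$ for every $\tau>2$, by a theorem of Fel'dman, see \cite{w2}. Theorem \ref{main}(i) and Proposition \ref{upper} show that
\[
A=\sigma_1+\dots+\sigma_6+\pi(\sigma_7+\dots+\sigma_{12})
\]
satisfies $\Phi_A(\epsilon)=|\log\epsilon|^{-1/2+o(1)}$, where the $\sigma_j$ are free generators. Let $\det^+$ denote the product of the nonzero singular values. Then
\[
\frac{\log\det^+A_X}{|X|}\le\log(6+6\pi)-\frac{\nu(A_X,\epsilon)}{|X|}\,|\log\epsilon|.
\]
So the left side is unbounded below as $X$ varies. By Theorem \ref{main}(i), this last conclusion holds with any transcendental number in place of $\pi$.
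\end{example}

We turn to graphs. The energy now appears in every diagonal entry of a symmetric matrix, so acyclic circuits cannot be used. We replace them by products of unitary matrices. Two devices are borrowed from quantum computation: the calculus of corners of unitary matrices \cite{gs}, and the product of two reflections \cite{sz}.

Let $z$ be a variable on the unit circle. Put
\[
u=\frac{2+i}{2-i}=\frac{3+4i}5,\qquad
K=\frac12\begin{pmatrix}1&1\\1&-1\end{pmatrix}\otimes\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
\]
A \emph{layer} is a square matrix that becomes block diagonal after permuting its rows and columns, each block being $K$ or one of the scalars $\pm1,\pm i,u^{\pm1},z^{\pm1}$. Layers are unitary. Inverses and direct sums of layers are layers.

\begin{lemma}\label{network}
Let $T(z)$ be a product of $\delta\ge1$ layers of order $n$, and let $p\ge2\delta$ be an integer. There is a simple graph with $O(np)$ vertices and maximum degree at most $40$ with the following property. For every real $\theta$, the multiplicity of $20\cos\theta$ in its spectrum is at least
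\[
\dim\ker\bigl(e^{ip\theta}T(e^{i\theta})-I\bigr).
\]
\end{lemma}

\begin{proof}
Distribute $z^p$ among the layers, giving at least $z^2$ to each. We obtain
\[
z^pT(z)=Z_\delta O_\delta\cdots Z_1O_1.
\]
Here the $O_j$ are layers independent of $z$, and $Z_j$ is diagonal with entries $z^{a(j,v)}$, $1\le v\le n$. The exponents $a(j,v)$ are positive and their sum is at most $2np$.

Consider functions $f$ on the triples $(j,v,a)$ with $j\in\Z/\delta\Z$ and $1\le a\le a(j,v)$. Let $f_j\in\C^n$ be the vector with entries $f(j,v,a(j,v))$. Define
\[
(Uf)(j,v,1)=(O_jf_{j-1})_v,\qquad(Uf)(j,v,a)=f(j,v,a-1)\quad(a\ge2).
\]
Then $U$ is a layer independent of $z$. The equation $f=zUf$ determines $f$ from the $f_j$ and amounts to $f_j=Z_jO_jf_{j-1}$. Its solutions thus correspond to the fixed vectors of $z^pT(z)$. For $z=e^{i\theta}$, they satisfy $Sf=20\cos\theta\,f$, where $S=10(U+U^*)$.

The matrix $S$ is Hermitian and has entries in $\Z[i]$. Let $S_0,S_2$ be the entrywise positive and negative parts of its real part, and $S_1,S_3$ those of its imaginary part. Let $\Omega$ be the cyclic permutation matrix of order $4$. Then $\sum_aS_a\otimes\Omega^a$ is a symmetric matrix of nonnegative integers, with row sums at most $40$. It contains $S$ as a direct summand, because $i$ is an eigenvalue of $\Omega$.

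Replace each entry $b$ of this matrix by the symmetric $0$--$1$ matrix of order $40$ that has a $1$ in position $(v,v')$ when the residue of $v+v'$ modulo $40$ is less than $b$. This block has row sums $b$. Finally, take the tensor product with the adjacency matrix of one edge, to remove loops. Neither step lowers a multiplicity, and the result is the required graph.
\end{proof}

Fix an integer $r\ge2$. From now on we take
\[
\ell=2r,\qquad d=m^r,\qquad y=\bigl(z,z^m,\dots,z^{m^{r-1}},u,u^m,\dots,u^{m^{r-1}}\bigr)
\]
in \eqref{defB}. Then $q(y)$ is an arbitrary polynomial in $z$ and $u$ of degree less than $d$ in each. Constants may depend on $r$.

Write $B'\in\mathcal E(w,\delta)$ if $B'$ is the upper left $k\times k$ corner of a product of at most $\delta$ layers of order at most $wk$.

\begin{lemma}\label{corner}
There is a number $\kappa\ge\exp(-Cm^2)$, depending only on $m$ and $r$, with the following property. Suppose that $c_a\in\Z[i]$ and $|c_a|\le5d$ for all $a$. Let $0\le D\le d$ and $j\ge1$ be integers, and let $b\in4^{-j}\Z\cap(-1,1)$. Then
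\[
\tfrac14\bigl(bI+\kappa z^{-D}B\bigr)\in\mathcal E\bigl(C(m^4+j),\,C(d+j)\bigr).
\]
\end{lemma}

\begin{proof}
Layers of order $k$ belong to $\mathcal E(1,1)$. Diagonal matrices with entries $0,\pm1$ belong to $\mathcal E(2,1)$. If $B_a\in\mathcal E(w_a,\delta_a)$, then
\begin{equation}\label{rules}
\begin{gathered}
B_1B_2\in\mathcal E(w_1+w_2,\ \delta_1+\delta_2),\\
\tfrac14(B_1+B_2+B_3+B_4)\in\mathcal E\bigl(\textstyle\sum_aw_a,\ \max_a\delta_a+2\bigr).
\end{gathered}
\end{equation}
For the first rule, let the two products of layers share only the first $k$ coordinates. For the second, take the direct sum of the four products. Multiply it on both sides by the layer that acts as $K\otimes I_k$ on the four corners and as the identity elsewhere.

The second rule has two consequences. First, expansion in base $4$ shows that a diagonal matrix with entries in $4^{-j}\Z\cap(-1,1)$ belongs to $\mathcal E(Cj,Cj)$. Indeed, each signed digit is a sum of three elements of $\{0,\pm1\}$. Second, a sum of $n$ matrices can be formed along a balanced tree, after padding with zeros. This introduces the factor $4^{-\lceil\log_4n\rceil}$. The resulting $w$ is $O(\sum w_a)$, and the resulting $\delta$ is $\max\delta_a+O(\log n)$.

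Apply this to the description of $\Theta$ and $h^{(j,a)}$ that follows \eqref{defB}, treating the real and imaginary parts of $\Theta$ separately. The powers of $y_1,\dots,y_\ell$ that occur there belong to $\mathcal E(1,d)$. We find that each of $\Theta,H_1,\dots,H_\ell$, multiplied by a positive constant, belongs to $\mathcal E(Cm^4,Cd)$. These constants can be chosen independently of $q$ and at least $\exp(-Cm\log m)$.

Each of the $2^\ell$ products in $B$ contains each of these matrices exactly once, so all the products carry the same constant. Hence $\kappa B\in\mathcal E(Cm^4,Cd)$ for a suitable $\kappa$. One more application of \eqref{rules} finishes the proof.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{graphs}.}
Let $E\in\R$ have type $\tau$, and put $\gamma=1-1/\tau$. We will show that, for every $r\ge2$ and all small $\epsilon$,
\begin{equation}\label{both}
c\,|\log\epsilon|^{-\gamma(1+4/r)}\le\Psi_\Delta(E,\epsilon)\le C\,|\log\epsilon|^{-1/\tau}.
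\end{equation}
The theorem follows, since almost every $E$ has type $2$, and $\pi$ has type $\tau$ for all $\tau>2$.

The upper bound is Proposition \ref{upper}, applied to the adjacency matrix minus $xI$.

For the lower bound, we may assume that $|E|<20$ and $\Delta=40$. Indeed, put $n=\lfloor|E|/20\rfloor+1$. The number $E/n$ has type $\tau$. The tensor product with the $n\times n$ matrix of ones multiplies eigenvalues, degrees and the number of vertices by $n$, and $40n\le2|E|+40$.

Write $E=20\cos\theta_0$. Since $E$ is transcendental, $\theta_0/\pi$ is irrational. Let $m$ be large and put $\kappa'=\kappa(\rho!)^\ell$. Fix $j=O(m^2)$ with $4^{-j}\le\min(\kappa',1/8)$. With this $j$, Lemma \ref{corner} realizes
\[
B'=\tfrac14(bI+\kappa z^{-D}B)
\]
as the corner of a product $Y(z)$ of $\delta_0$ layers of order $O(m^4k)$. After padding with identity layers, the number $\delta_0=O(d)$ does not depend on the choices of $b$, $D$ and $q$ made below. The matrix $B'$ is normal, and it acts on $W$ as the scalar
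\[
\beta(z)=\tfrac14\bigl(b+\kappa'z^{-D}q(y)\bigr).
\]

An orbit of an irrational rotation visits any given arc with bounded gaps. So there are an integer $p$ and a real number $\beta_0$ with
\begin{equation}\label{phase}
4\delta_0+4\le p\le Cd,\qquad\tfrac1{16}<\beta_0<\tfrac3{16},\qquad p\theta_0+2\arccos\beta_0\in2\pi\Z.
\end{equation}
Choose $b\in4^{-j}\Z$ nearest to $4\beta_0$. Then $0<b<1$, and $w=(4\beta_0-b)/\kappa'$ satisfies $|w|\le1$.

We now choose $q$. Let $L=cd^{1/\gamma}$, with $c$ so small that the integer $D$ of Lemma \ref{dense} is at most $d/10$. Put $\zeta=(2-i)^{d-1}$. That lemma, applied to $t=E$ and to the number $\zeta w$, gives $a$ and $F$ with $|a+F(E)-\zeta w|\le e^{-L}$. The polynomial
\begin{equation}\label{poly}
\zeta^{-1}z^D\bigl(a+F(10z+10z^{-1})\bigr)
\end{equation}
has degree less than $d$. Its coefficients lie in $\zeta^{-1}\Z[i]$. For large $d$, their moduli are at most
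\[
\frac{|\zeta|+1+(20e)^D}{|\zeta|}\le2.
\]
For each $n\ge1$, the class of $u^n$ generates the group $(2-i)^{-n}\Z[i]/(2-i)^{1-n}\Z[i]$, which has order $5$. We may therefore remove the denominators one at a time. Each coefficient becomes a sum $\sum_{n<d}b_nu^n$, with $b_n\in\{0,\dots,4\}$ for $n\ge1$, and with $b_0\in\Z[i]$, $|b_0|\le5d$. Thus \eqref{poly} equals $q(y)$ for a polynomial $q$ allowed in Lemma \ref{corner}. For this choice,
\begin{equation}\label{tuned}
|\beta(e^{i\theta_0})-\beta_0|\le\kappa'|\zeta|^{-1}e^{-L}\le e^{-L}.
\end{equation}
In the last step we used $\kappa'\le4$, which follows from Lemma \ref{corner} with $q=1$ and $b=0$, since a corner of a unitary matrix has norm at most $1$.

The derivative of $Y(e^{i\theta})$ has norm at most $\delta_0$. So $\beta(e^{i\theta})$ is $\delta_0$-Lipschitz, and $0<|\beta(e^{i\theta})|<1/4$ when $|\theta-\theta_0|\le1/(16\delta_0)$. On this interval the function $2\arccos|\beta(e^{i\theta})|$ is $3\delta_0$-Lipschitz. Hence
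\[
\theta\longmapsto p\theta+2\arccos|\beta(e^{i\theta})|
\]
increases there at rate at least $1$. By \eqref{phase} and \eqref{tuned}, it takes a value in $2\pi\Z$ at some $\theta_1$ with $|\theta_1-\theta_0|\le Ce^{-L}$.

Let $\Pi$ be the orthogonal projection onto the first $k$ coordinates. Put
\[
\Pi'=Y^{-1}\Pi Y,\qquad T=(2\Pi'-I)(2\Pi-I).
\]
Then $T$ is a product of $2\delta_0+2$ layers. Take $z=e^{i\theta_1}$. For a nonzero $v\in W$ we have $\Pi\Pi'v=B'^*B'v=|\beta|^2v$. So $v$ and $\Pi'v$ span a plane invariant under both projections. On this plane they project onto two lines that meet at the angle $\arccos|\beta|$. Hence $T$ has the eigenvalues $\exp(\pm2i\arccos|\beta|)$ there. Orthogonal vectors of $W$ give orthogonal planes. By the choice of $\theta_1$,
\[
\dim\ker\bigl(e^{ip\theta_1}T(e^{i\theta_1})-I\bigr)\ge\dim W\ge k/2.
\]

Lemma \ref{network} now gives a graph with $O(m^4kd)$ vertices in which $20\cos\theta_1$ has multiplicity at least $k/2$. This eigenvalue is algebraic, so it differs from $E$. It lies within $Ce^{-L}$ of $E$. Therefore
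\[
\Psi_{40}\bigl(E,\,C\exp(-cd^{1/\gamma})\bigr)\ge c\,d^{-1-4/r}
\]
for all large $d$ of the form $m^r$. Consecutive values of $d$ have bounded ratio, and the lower bound in \eqref{both} follows. \qed

\begin{remark}
By passing to a suitable orbit or component, one may take the actions in Theorem \ref{main} transitive and the graphs in Theorem \ref{graphs} connected. Two refinements are left open. We do not show that the lower bound in Theorem \ref{main} is attained by regular representations of finite groups. Nor do we know whether the $o(1)$ can be removed from the lower bound in Theorem \ref{graphs}.
\end{remark}

\end{document}
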